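\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\subsu}{\sqsubseteq}
\newcommand{\lquo}{\backslash}
\newcommand{\down}{\mathord{\downarrow}}
\newcommand{\starter}[2]{{}_{#2}{\uparrow}#1}
\newcommand{\terminator}[2]{#1{\downarrow}_{#2}}
\newcommand{\sqr}[2]{\left[\begin{smallmatrix}#1\\#2\end{smallmatrix}\right]}
\newcommand{\id}{\mathsf{id}}
\newcommand{\ev}{\mathsf{ev}}
\newcommand{\Lang}{\mathsf{Lang}}
\newcommand{\amb}{\mathsf{amb}}
\newcommand{\Cut}{\mathsf{Cut}}
\newcommand{\Cl}{\mathsf{Cl}}
\newcommand{\UMN}{\mathsf{UMN}}
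\newcommand{\Left}{\mathsf{Left}}
\newcommand{\Right}{\mathsf{Right}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\TM}{\mathcal{M}}
\newcommand{\sep}{\mathord{\$}}
\newcommand{\dl}{\mathord{;}}
\newcommand{\bul}{\mathord{\bullet}}
\newcommand{\pair}[2]{(#1\mid #2)}
\newcommand{\go}[1]{\xrightarrow{#1}}

\title{Ambiguity of Higher-Dimensional Automata:\\
A Two-Sided Myhill-Nerode Theorem and the Border of Decidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which degrees of ambiguity are decidable for regular languages of higher-dimensional automata (HDAs). We show that a regular language is recognised by an unambiguous HDA if and only if it has a simple exchange property. The proof is a two-sided Myhill-Nerode construction, and deciding the property is PSPACE-complete. We then show that the higher levels are undecidable: no algorithm tells whether a regular language is $k$-ambiguous for any fixed $k\ge 2$, boundedly ambiguous, or polynomially ambiguous of fixed or arbitrary degree. This holds over a fixed alphabet and in dimension two.
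\end{abstract}

\section{Introduction}

Higher-dimensional automata (HDAs) are a model of concurrency due to Pratt and van Glabbeek \cite{Pratt,Glabbeek}. Besides states and transitions they have squares and higher cubes, in which several events are active at once. Their languages consist of interval pomsets with interfaces (ipomsets) \cite{FJSZ21}, and they satisfy analogues of the theorems of Kleene \cite{FJSZ24}, Myhill and Nerode \cite{FZ}, and B\"uchi, Elgot and Trakhtenbrot \cite{ABFF}.

Determinisation does not carry over. Fahrenberg and Ziemia\'nski \cite{FZ} characterised the languages of deterministic HDAs as the swap-invariant ones, and they closed their paper by asking about less restrictive notions. Amrane, Bazille, Fahrenberg and Ziemia\'nski \cite{ABFZ} proved that determinism of a regular language is decidable. They also introduced $k$-ambiguous HDAs and found a regular language which is not $k$-ambiguous for any $k$. Thus regular languages of ipomsets, unlike those of words, can be inherently ambiguous. The phenomenon depends on cells having all their faces, since partial HDAs can be determinised \cite{BDFZ}. To our knowledge, no level of ambiguity above determinism has been characterised, and the decidability of none has been settled.

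Our first contribution is a Myhill-Nerode theorem for unambiguous HDAs. A regular language is unambiguous precisely when concurrency that may be added to a prefix, and concurrency that may be added to the remaining suffix, may always be added together. From a language with this \emph{exchange property} we build a canonical unambiguous HDA whose cells are classes of prefix-suffix pairs. As a consequence, unambiguity is decidable and PSPACE-complete. For comparison, it is undecidable for context-free languages \cite{GU} and for languages of vector addition systems with states \cite{CO}.

Our second contribution is that decidability ends there. We show that $2$-ambiguous languages cannot be algorithmically distinguished from languages which need at least linear ambiguity. Likewise, linearly ambiguous languages cannot be distinguished from those which need exponential ambiguity. The resulting picture is as follows, for an input language given by a finite HDA.
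\begin{center}
\begin{tabular}{lll}
\hline
Is the language & & \\
\hline
deterministic? & decidable & \cite{FZ,ABFZ}\\
unambiguous? & PSPACE-complete & Theorems~\ref{t:MN}, \ref{t:pspace}\\
$k$-ambiguous, for fixed $k\ge 2$? & undecidable & Corollary~\ref{c:bounded}\\
boundedly ambiguous? & undecidable & Corollary~\ref{c:bounded}\\
of ambiguity $O(n^k)$, for fixed $k\ge 1$? & undecidable & Corollary~\ref{c:poly}\\
polynomially ambiguous? & undecidable & Corollary~\ref{c:poly}\\
\hline
\end{tabular}
\end{center}
The lower bounds hold in dimension two. This is optimal, as one-dimensional regular languages are deterministic. Note that these are questions about languages. The degree of ambiguity of a \emph{given} HDA is that of a finite automaton reading sparse step decompositions, and is therefore decidable \cite{SH,WS}.

We build on several earlier ideas. Our construction uses the strong equivalence of \cite{FZ} together with its mirror image. Combining a left and a right congruence is the idea behind canonical bimachines \cite{RS}, and our cells are rectangles inside the language, like Conway's factorisations \cite{Conway}. The example of unbounded ambiguity in \cite{ABFZ} rests on a failure of exchange. Our lower bounds use the loop patterns of Weber and Seidl \cite{WS}. The encoding of Turing machines is in the tradition of undecidability proofs for regular separability \cite{SW}; see \cite{BFM} for related problems on relations.

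Sections~\ref{se:ipomsets} and~\ref{se:hda} recall ipomsets and HDAs and define ambiguity. Section~\ref{se:mn} proves the Myhill-Nerode theorem and the complexity bound. Bounded ambiguity is treated in Section~\ref{se:bounded} and polynomial ambiguity in Section~\ref{se:poly}.

\section{Pomsets with interfaces}
\label{se:ipomsets}

We follow the conventions of \cite{FZ}. Let $\Sigma$ be a finite alphabet. An \emph{ipomset} is a finite set $P$ of $\Sigma$-labelled \emph{events} together with
\begin{itemize}
\item an interval order $<$, called \emph{precedence}, whose incomparable events are \emph{concurrent};
\item an \emph{event order}, which totally orders every set of pairwise concurrent events;
\item a \emph{source interface} $S_P$ of $<$-minimal events and a \emph{target interface} $T_P$ of $<$-maximal events.
\end{itemize}
Ipomsets are taken up to isomorphism. A \emph{conclist} is a list of labelled, pairwise concurrent events; in particular, $S_P$ and $T_P$ are conclists. The \emph{width} of $P$ is the largest number of pairwise concurrent events in $P$.

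Words are regarded as chains with empty interfaces, and $\sqr{a}{b}$ denotes two concurrent events, with event order going downwards. For a letter $a$ and a word $w$, the ipomset $a\parallel w$ has $a$ concurrent with, and above, every letter of $w$. Bullets mark interfaces, as in $\bul a\bul\parallel w$.

A \emph{subsumption} $P\to Q$ is a bijection which preserves labels and interfaces, reflects precedence, and preserves the event order of concurrent events. If one exists, we write $P\subsu Q$ and call $P$ a \emph{refinement} of $Q$. A \emph{language} is a set of ipomsets closed under refinement, and $L\down$ is the closure of a set $L$.

If $T_P\cong S_Q$, then the \emph{gluing} $PQ=P*Q$ is obtained by identifying these two conclists. It has interfaces $S_P$ and $T_Q$, and
\begin{equation}
\label{e:glue}
x<_{PQ}y \iff x<_Py,\quad\text{or}\quad x<_Qy,\quad\text{or}\quad x\in P-T_P\text{ and }y\in Q-S_Q.
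\end{equation}
Subsumptions $P\to P'$ and $Q\to Q'$ glue to a subsumption $PQ\to P'Q'$. The \emph{prefix quotients} and \emph{suffix quotients} of a language $L$ are the sets $P\lquo L=\{Q\mid PQ\in L\}$ and $L/Q=\{P\mid PQ\in L\}$.

Let $U$ be a conclist and $A\subseteq U$. The \emph{starter} $\starter{U}{A}$ is $U$ with interfaces $U-A$ and $U$. The \emph{terminator} $\terminator{U}{A}$ is $U$ with interfaces $U$ and $U-A$. For $A=\emptyset$ both are the identity $\id_U$; otherwise they are \emph{proper}. A \emph{step decomposition} of $P$ presents it as a gluing of proper starters and terminators (none, if $P$ is an identity). It is \emph{sparse} if starters and terminators alternate. Every ipomset has exactly one sparse step decomposition \cite[Proposition~3.5]{FZ}.

For $A\subseteq T_P-S_P$ we write $P-A$ for $P$ with the events of $A$ deleted. Let $U=T_P$. The following rules are immediate from~\eqref{e:glue}; the first two are Lemmas 5.10 and 5.12 of \cite{FZ}.
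\begin{align}
(P-A)*\starter{U}{A}&\subsu P && (A\subseteq U-S_P), \label{e:min}\\
(P*\terminator{U}{B})-A&=(P-A)*\terminator{(U-A)}{B} && (A\subseteq U-B-S_P), \label{e:term}\\
(P*\starter{V}{B})-A&=(P-(A-B))*\starter{(V-A)}{B-A} && (V-B=U,\ A\subseteq V-S_P). \label{e:start}
\end{align}

Reversing precedence and swapping the interfaces preserves subsumption, reverses gluing, and exchanges starters with terminators. Hence every statement about prefixes has a \emph{dual} about suffixes.

\section{Higher-dimensional automata and their ambiguity}
\label{se:hda}

\subsection{HDAs and paths}

An \emph{HDA} is a set $X$ of \emph{cells}, some of which are designated as \emph{start} or \emph{accept} cells. Each cell $x$ has a conclist $\ev(x)$, and for every $A\subseteq\ev(x)$ a lower face $\delta^0_A(x)$ and an upper face $\delta^1_A(x)$, both with conclist $\ev(x)-A$. Faces satisfy the \emph{precubical identities}: for disjoint $A$ and $B$, we have $\delta^\nu_A\delta^\mu_B=\delta^\mu_B\delta^\nu_A$ and $\delta^\nu_A\delta^\nu_B=\delta^\nu_{A\cup B}$. The \emph{dimension} of $x$ is $|\ev(x)|$. Cells of dimensions $0$, $1$ and $2$ are called vertices, edges and squares.

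For $\emptyset\ne A\subseteq\ev(x)$ there is an \emph{upstep} from $\delta^0_A(x)$ to $x$, labelled $\starter{\ev(x)}{A}$, and a \emph{downstep} from $x$ to $\delta^1_A(x)$, labelled $\terminator{\ev(x)}{A}$. A \emph{path} is a sequence of consecutive steps, and its label is the gluing of their labels. We write $x\go{P}y$ if some path from $x$ to $y$ has label $P$. A path is \emph{accepting} if it leads from a start cell to an accept cell, and $\Lang(X)$ is the set of labels of accepting paths. A language is \emph{regular} if it equals $\Lang(X)$ for a finite HDA $X$. We use two known results.

\begin{lemma}[{\cite[Lemma~4.12]{FZ}}]
\label{l:refine}
If $x\go{Q}y$ and $P\subsu Q$, then $x\go{P}y$.
\end{lemma}

Monadic second-order logic (MSO) on ipomsets quantifies over events and sets of events. It has predicates for labels, interfaces, precedence and event order.

\begin{theorem}[\cite{ABFF}]
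\label{t:mso}
A language is regular if and only if it has bounded width and is MSO-definable. The translations are effective.
\end{theorem}

\subsection{Ambiguity}

A path is \emph{sparse} if its upsteps and downsteps alternate. A \emph{run} on $P$ is a sparse accepting path with label $P$. As in \cite{ABFZ}, an HDA is \emph{$k$-ambiguous} if it has at most $k$ runs on every ipomset. It is \emph{unambiguous} if it is $1$-ambiguous, and \emph{boundedly ambiguous} if it is $k$-ambiguous for some $k$.

For a finite HDA $X$, let $\amb_X(n)$ be the largest number of runs on an ipomset with at most $n$ events. We call $X$ \emph{polynomially ambiguous} if $\amb_X$ is bounded by a polynomial. A regular language is said to have one of these properties if some \emph{finite} HDA recognising it does.

Runs may be counted along any step decomposition.

\begin{lemma}
\label{l:count}
Let $x$ and $z$ be cells of an HDA.
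\begin{enumerate}
\item Let $R=R_1*\dotsm*R_n$ be a step decomposition. The sparse paths from $x$ to $z$ with label $R$ are in bijection with the paths from $x$ to $z$ whose steps are labelled $R_1,\dots,R_n$.
\item The sparse paths from $x$ to $z$ with label $PQ$ are in bijection with the triples $(y,\alpha,\beta)$, where $\alpha$ is a sparse path from $x$ to $y$ with label $P$ and $\beta$ is a sparse path from $y$ to $z$ with label $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Gluing the maximal blocks of starters and of terminators in $R_1*\dotsm*R_n$ yields the unique sparse decomposition of $R$. Merging the corresponding blocks of steps turns a path labelled $R_1,\dots,R_n$ into a sparse one. Conversely, an upstep has exactly one subdivision along a given decomposition of its label, because the intermediate cells must be the corresponding lower faces of its target. Dually, the same holds for downsteps. This proves the first claim. The second follows by concatenating step decompositions of $P$ and $Q$.
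\end{proof}

In particular, $P\lquo\Lang(X)$ depends only on the set of cells which $P$ reaches from start cells. So if $X$ has $N$ cells, then $\Lang(X)$ has at most $2^N$ prefix quotients, and dually at most $2^N$ suffix quotients.

\subsection{HDAs with interfaces}

In an \emph{HDA with interfaces} (iHDA), each cell has a type $(S,U,T)$, where $U$ is a conclist and $S,T\subseteq U$. The face $\delta^0_A$ exists only for $A\subseteq U-S$, and has type $(S,U-A,T-A)$. The face $\delta^1_B$ exists only for $B\subseteq U-T$, and has type $(S-B,U-B,T)$. The precubical identities hold where defined. Start cells must satisfy $S=U$, and accept cells $T=U$. Paths and runs are defined as before.

Adding the missing faces turns an iHDA $X$ into an HDA $\Cl(X)$, its \emph{closure}, in which each cell of dimension $k$ gives rise to at most $3^k$ cells. By \cite[Lemma~7.9]{FZ}, the accepting paths of $X$ and of $\Cl(X)$ correspond bijectively, step by step and with the same labels. It is therefore enough to construct unambiguous iHDAs.

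\section{Myhill-Nerode theorem for unambiguous HDAs}
\label{se:mn}

\begin{definition}
A language $L$ has the \emph{exchange property} if, for all $P\subsu P'$ and $Q\subsu Q'$,
\[
P'Q\in L\quad\text{and}\quad PQ'\in L\quad\implies\quad P'Q'\in L.
\]
\end{definition}

The property is self-dual and is preserved by intersections. If the hypothesis $Q\subsu Q'$ is dropped, one obtains swap-invariance, which characterises deterministic languages \cite[Theorem~6.4]{FZ}. This section is devoted to the following theorem and its algorithmic content.

\begin{theorem}
\label{t:MN}
For a regular language $L$, the following are equivalent.
\begin{itemize}
\item[\rm(a)] $L$ is recognised by a finite unambiguous HDA.
\item[\rm(b)] $L$ is recognised by an unambiguous HDA, finite or not.
\item[\rm(c)] $L$ has the exchange property.
\end{itemize}
\end{theorem}

\begin{example}
The language $\{\sqr{a}{b},abc\}\down$ is not deterministic \cite[Example~6.5]{FZ}. It has the exchange property: if $P'Q$ belongs to it and $P\subsu P'$ is not an equality, then $P'Q=\sqr{a}{b}$ and $P'$ contains both events, so $Q$ is a terminator and $Q'=Q$. Hence the language is unambiguous. On the other hand, $\{\sqr{a}{b}cd,\ ab\sqr{c}{d}\}\down$ is not unambiguous, since it does not contain $\sqr{a}{b}\sqr{c}{d}$.
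\end{example}

The implication (a)$\implies$(b) is trivial.

\begin{proof}[Proof of Theorem~\ref{t:MN}, {\rm(b)$\implies$(c)}]
Let $X$ be an unambiguous HDA for $L$, and let $P\subsu P'$ and $Q\subsu Q'$ satisfy $P'Q,PQ'\in L$. By Lemma~\ref{l:count} there are start cells $s,s'$, accept cells $t,t'$ and cells $x,y$ with
\[
s\go{P'}x\go{Q}t \qquad\text{and}\qquad s'\go{P}y\go{Q'}t'.
\]
Lemma~\ref{l:refine} gives $s\go{P}x$ and $y\go{Q}t'$. If $x\ne y$, then there are two runs on $PQ$ by Lemma~\ref{l:count}. So $x=y$, and $s\go{P'}x\go{Q'}t'$ shows that $P'Q'\in L$.
\end{proof}

\subsection{HDA construction}

Fix a language $L$. A \emph{cut} is a pair $(P,Q)$ of ipomsets with $PQ\in L$. Its type is $(U\cap S_P,\,U,\,U\cap T_Q)$, where $U=T_P=S_Q$. We make the cuts into an iHDA $\Cut(L)$. For $A\subseteq U-S_P$ and $B\subseteq U-T_Q$, put
\begin{equation}
\label{e:faces}
\delta^0_A(P,Q)=(P-A,\ \starter{U}{A}*Q),
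\qquad
\delta^1_B(P,Q)=(P*\terminator{U}{B},\ Q-B).
\end{equation}
That is, a lower face leaves it to the suffix to start the events of $A$, and an upper face makes the prefix terminate those of $B$. Both faces are cuts, by~\eqref{e:min} and its dual. The precubical identities are clear for two lower or two upper faces, and in the mixed case they follow from~\eqref{e:term} and its dual. The start cells are the cuts $(\id_U,Q)$, and the accept cells are the cuts $(P,\id_U)$.

The iHDA $\Cut(L)$ is in general neither finite nor unambiguous, and we remedy both by one quotient. The \emph{signature} of $P$ is the conclist $T_P$ with its subset $S_P\cap T_P$. As in \cite{FZ}, we write $P\approx P'$ if $P$ and $P'$ have the same signature and
\[
(P-A)\lquo L=(P'-A)\lquo L\qquad\text{for all }A\subseteq T_P-S_P.
\]
Let $P\frown P'$ mean that $P\subsu P'$, or $P'\subsu P$, or $P\approx P'$. The dual relations, defined with source interfaces and suffix quotients, are written $Q\approx^{\mathrm{op}}Q'$ and $Q\smile Q'$.

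A \emph{left move} connects two cuts $(P,Q)$ and $(P',Q)$ with $P\frown P'$. A \emph{right move} connects two cuts $(P,Q)$ and $(P,Q')$ with $Q\smile Q'$. Let $\sim$ be the equivalence generated by all moves, and define
\[
\UMN(L)=\Cut(L)/{\sim}.
\]
A class is a start (accept) cell if it contains a start (accept) cell of $\Cut(L)$.

\subsection{$\UMN(L)$ is well-defined}

\begin{lemma}
\label{l:compat}
Let $P\frown P'$. Then $P$ and $P'$ have the same signature, $P-A\frown P'-A$ for every $A\subseteq T_P-S_P$, and $PR\frown P'R$ for every starter or terminator $R$ with $S_R=T_P$.
\end{lemma}

\begin{proof}
A subsumption $P\to P'$ restricts to an isomorphism of signatures and to a subsumption $P-A\to P'-A$, and it can be glued with the identity of $R$. This settles the two cases of refinement.

Let $P\approx P'$. Then $P-A\approx P'-A$, because $(P-A)-A'=P-(A\cup A')$. By~\eqref{e:term} and~\eqref{e:start}, each $(PR)-A$ has the form $(P-A')*R'$, where $A'$ and $R'$ depend only on $A$ and $R$. Its prefix quotient is $R'\lquo((P-A')\lquo L)$, which does not change when $P$ is replaced by $P'$. Hence $PR\approx P'R$.
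\end{proof}

\begin{proposition}
$\UMN(L)$ is an iHDA.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:compat}, cuts connected by a left move have the same type, and their faces~\eqref{e:faces} are again connected by a left move. The same holds dually for right moves. So types and faces are well-defined on classes.
\end{proof}

\subsection{Cells and paths of $\UMN(L)$}

In this subsection we assume that $L$ has the exchange property. For a cell $x$ of $\UMN(L)$, let $\Left(x)$ and $\Right(x)$ be the sets of first and second components of the cuts in $x$.

\begin{lemma}
\label{l:rect}
Every cell $x$ equals $\Left(x)\times\Right(x)$. Two cuts in $x$ with the same second component are connected by a sequence of left moves, and dually.
\end{lemma}

\begin{proof}
We first show that moves commute. Suppose that $(P,Q)$, $(P',Q)$ and $(P,Q')$ are cuts with $P\frown P'$ and $Q\smile Q'$. We claim that $(P',Q')$ is a cut. If $P'\subsu P$ or $P'\approx P$, this follows from $PQ'\in L$. If $Q'\subsu Q$ or $Q'\approx^{\mathrm{op}}Q$, it follows from $P'Q\in L$. In the remaining case $P\subsu P'$ and $Q\subsu Q'$, and the claim is the exchange property.

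Hence a right move followed by a left move can be replaced by a left move followed by a right move, and conversely. Given $(P,Q)\sim(P',Q')$, we may thus perform all left moves first. They lead from $(P,Q)$ to $(P',Q)$, which is therefore a cut of the same class. This proves the first claim, and the second is the case $Q'=Q$.
\end{proof}

\begin{lemma}
\label{l:paths}
If $x\go{R}y$ in $\UMN(L)$, then $\Left(x)*R\subseteq\Left(y)$ and $R*\Right(y)\subseteq\Right(x)$.
\end{lemma}

\begin{proof}
By duality and induction, it suffices to prove the first inclusion for a single step. Let $P_0\in\Left(x)$.

For a downstep, $y=\delta^1_B(x)$ and $R=\terminator{U}{B}$. Choose $Q$ with $(P_0,Q)\in x$. Then $(P_0R,Q-B)\in y$ by~\eqref{e:faces}.

For an upstep, $x=\delta^0_A(y)$ and $R=\starter{U}{A}$. Choose $(P,Q)\in y$, so that $(P-A,RQ)\in x$. By Lemma~\ref{l:rect}, also $(P_0,RQ)\in x$, and there is a sequence
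\[
P_0\frown P_1\frown\dotsb\frown P_m=P-A
\]
with $P_iRQ\in L$ for all $i$. Then all $(P_iR,Q)$ are cuts, and consecutive ones are connected by left moves by Lemma~\ref{l:compat}. Moreover, $P_mR\subsu P$ by~\eqref{e:min}. Hence $(P_0R,Q)\sim(P,Q)$, and $P_0R\in\Left(y)$.
\end{proof}

\begin{proposition}
\label{p:unamb}
$\UMN(L)$ is unambiguous and recognises $L$.
\end{proposition}

\begin{proof}
Let $R=R_1*\dotsm*R_n$ be a sparse step decomposition. Put $P_i=R_1*\dotsm*R_i$ and $Q_i=R_{i+1}*\dotsm*R_n$, where $P_0$ and $Q_n$ are identities.

Suppose that $x_0,\dots,x_n$ are the cells of a run on $R$. Then $P_0\in\Left(x_0)$ and $Q_n\in\Right(x_n)$. By Lemmas~\ref{l:paths} and~\ref{l:rect}, $(P_i,Q_i)\in x_i$ for every $i$. So $R\in L$, and the run is determined by $R$.

Conversely, let $R\in L$. If $R_i=\starter{U}{A}$, then $\delta^0_A(P_i,Q_i)=(P_{i-1},Q_{i-1})$ by~\eqref{e:start}. Dually, if $R_i=\terminator{U}{B}$, then $\delta^1_B(P_{i-1},Q_{i-1})=(P_i,Q_i)$. So the classes of the cuts $(P_i,Q_i)$ form a run on $R$.
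\end{proof}

\subsection{Finiteness of $\UMN(L)$}

\begin{proof}[Proof of Theorem~\ref{t:MN}, {\rm(c)$\implies$(a)}]
Let $L$ be recognised by an HDA with $N$ cells of dimension at most $k$. If $(P,Q)$ is a cut, then $|T_P|\le k$. The $\approx$-class of $P$ is determined by its signature and at most $2^k$ prefix quotients, each of which takes at most $2^N$ values. The same holds dually for $Q$.

Two cuts $(P,Q)$ and $(P',Q')$ with $P\approx P'$ and $Q\approx^{\mathrm{op}}Q'$ are equivalent via the cut $(P',Q)$. So $\UMN(L)$ is finite. By Proposition~\ref{p:unamb}, $\Cl(\UMN(L))$ is a finite unambiguous HDA for $L$.
\end{proof}

For fixed $k$ and $\Sigma$, this HDA has $2^{O(N)}$ cells.

\subsection{Deciding unambiguity}

An input HDA is given by its cells and their faces of codimension one.

\begin{theorem}
\label{t:pspace}
Deciding whether the language of a finite HDA is unambiguous is PSPACE-complete. It is PSPACE-hard already in dimension two.
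\end{theorem}

\begin{proof}
A \emph{transposition} replaces a factor $\starter{U}{A}*\terminator{U}{B}$ of a step decomposition, with $A$ and $B$ disjoint, by $\terminator{(U-A)}{B}*\starter{(U-B)}{A}$. By \cite[Section~3]{ABCFZ}, $P\subsu P'$ if and only if $P$ is obtained from $P'$ by finitely many transpositions.

It suffices to check exchange when $P\subsu P'$ and $Q\subsu Q'$ are single transpositions. Indeed, let $P=P_0\subsu\dots\subsu P_m=P'$ and $Q=Q_0\subsu\dots\subsu Q_n=Q'$ be chains of transpositions, with $P'Q,PQ'\in L$. Then all $P_iQ_0$ and $P_0Q_j$ lie in $L$. By induction, $P_iQ_{j-1}\in L$ and $P_{i-1}Q_j\in L$ give $P_iQ_j\in L$.

To find a violation in $\Lang(X)$, guess a step decomposition of $P'Q'$, one step at a time, along with the two factors to be transposed. Maintain the three sets of cells reached by the corresponding prefixes of $P'Q$, $PQ'$ and $P'Q'$. Accept if at the end the first two contain an accept cell and the third does not. In a violation, every guessed step occurs in $P'Q$ or in $PQ'$, so its size is bounded by the dimension of $X$. Hence polynomial space suffices, and the upper bound follows from Theorem~\ref{t:MN} and Savitch's theorem.

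For hardness we reduce from universality of a nondeterministic finite automaton with language $W\subseteq\{0,1\}^*$ \cite{MS}. The language
\[
\Bigl(\sqr{a}{b}\{0,1\}^*ab\ \cup\ ab\,\{0,1\}^*\sqr{a}{b}\ \cup\ \sqr{a}{b}W\sqr{a}{b}\Bigr)\down
\]
has a two-dimensional HDA of polynomial size. If $W=\{0,1\}^*$, it is recognised unambiguously by two squares joined at a vertex which carries loops $0$ and $1$. If $w\notin W$, it contains $\sqr{a}{b}w\,ab$ and $ab\,w\sqr{a}{b}$ but not $\sqr{a}{b}w\sqr{a}{b}$, so exchange fails.
\end{proof}

\section{Bounded ambiguity}
\label{se:bounded}

Fix a deterministic Turing machine $\TM$ such that no decidable set contains all inputs which $\TM$ rejects and none which it accepts. Such a machine exists because there are recursively inseparable pairs of enumerable sets. Here rejecting means halting in a rejecting configuration, and halting configurations have no successor. The alphabets below depend only on $\TM$.

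\begin{theorem}
\label{t:bounded}
From an input $z$ of $\TM$ one can compute a finite two-dimensional HDA whose language $L_z$ has the following properties.
\begin{enumerate}
\item If $\TM$ rejects $z$, then $L_z$ is a union of two unambiguous regular languages.
\item If $\TM$ accepts $z$, then $\amb_X(n)=\Omega(n)$ for every finite HDA $X$ recognising $L_z$.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{c:bounded}
It is undecidable whether the language of a finite two-dimensional HDA is boundedly ambiguous, and whether it is $k$-ambiguous, for any fixed $k\ge2$. Moreover, the size of a smallest $2$-ambiguous HDA for a $2$-ambiguous language has no computable bound in terms of the size of a given HDA for it.
\end{corollary}

\begin{proof}
A disjoint union of two unambiguous HDAs is $2$-ambiguous. So a decision procedure for any of these problems would separate the rejected inputs from the accepted ones. A computable bound would decide $2$-ambiguity by exhaustive search, since equivalence of HDAs \cite{ABFZ} and $2$-ambiguity of a given HDA \cite{SH} are decidable.
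\end{proof}

Theorem~\ref{t:bounded} follows from Propositions~\ref{p:rej1} and~\ref{p:acc1} below. The idea is that bounded ambiguity forces the vertices along a chain of commutations to coincide. Two long events then detect the two ends of such a chain.

\subsection{Encoding computations}

Let $\Delta$ consist of the symbols used in configurations of $\TM$ and a delimiter ``$\dl$''. Let $\bar\Delta$ be a disjoint copy of $\Delta$. For a word $w$ over $\Delta\cup\bar\Delta$, let $\pi(w)\in\Delta^*\times\Delta^*$ be the pair of its projections to $\Delta$ and $\bar\Delta$, with bars removed. Two words have the same image under $\pi$ if and only if they are related by swaps of adjacent letters, one from $\Delta$ and one from $\bar\Delta$.

\begin{lemma}
\label{l:encode}
From $z$ one can compute regular sets $H$ and $I$ of non-empty words over $\Delta\cup\bar\Delta$ with the following properties.
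\begin{enumerate}
\item If $\TM$ accepts $z$, then $\pi(H)\cap\pi(I)\ne\emptyset$.
\item If $\TM$ rejects $z$, then there is a function $\kappa$ on $\Delta^*$, with finite range and regular fibres, such that $\kappa(u)=\kappa(v)$ for all $(u,v)\in\pi(H)$ and $\kappa(u)\ne\kappa(v)$ for all $(u,v)\in\pi(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $H=\{x\bar x\mid x\in\Delta\}^+$, so that $\pi(H)$ is the diagonal on non-empty words. Let $c_0$ be the initial configuration on $z$. Consider the relation consisting of the pairs
\[
(u_0\dl u_1\dl\dotsm u_n\dl\,,\ \ c_0\dl v_0\dl\dotsm v_{n-1}\dl),\qquad n\ge0,
\]
where $v_i$ is the successor of the configuration $u_i$ for $i<n$, and $u_n$ is an accepting configuration. This relation is rational. By Nivat's theorem \cite{Berstel}, it equals $\pi(I)$ for a regular set $I$ which can be computed from $z$. An accepting computation gives a pair on the diagonal, which proves the first claim.

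Let $c_0,\dots,c_m$ be a rejecting computation. Define $\kappa(u)$ as the largest $k\le m+1$ such that $c_0\dl\dotsm c_{k-1}\dl$ is a prefix of $u$. Let $(u,v)\in\pi(I)$ and $k=\kappa(u)$. Then $u_i=c_i$ for $i<k$. None of these configurations is accepting, so $k\le n$ and each of them has a successor. Hence $k\le m$, and $v$ begins with $c_0\dl\dotsm c_k\dl$. This gives $\kappa(v)>\kappa(u)$.
\end{proof}

\subsection{The HDA $F$}

Let $\Theta=\Delta\cup\bar\Delta\cup\{\#\}$, and let $\ell$ and $r$ be two further letters. The HDA $F$ has vertices $q_0,q_1,q_2$, of which $q_0$ is the start cell and $q_2$ the accept cell. It has an $\ell$-edge $e_\ell$ from $q_0$ to $q_1$ and an $r$-edge $e_r$ from $q_1$ to $q_2$. At each $q_i$ it has an $x$-loop $x_i$ for every $x\in\Theta$. Its squares are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\hline
conclist & one square for each & faces ($\nu=0,1$)\\
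\hline
$\sqr{\ell}{x}$ & $x\in\Theta$ & $\delta^0_\ell=x_0,\quad \delta^1_\ell=x_1,\quad \delta^\nu_x=e_\ell$\\
$\sqr{x}{y}$ & $x\in\Delta,\ y\in\bar\Delta$ & $\delta^\nu_x=y_1,\quad \delta^\nu_y=x_1$\\
$\sqr{r}{x}$ & $x\in\Theta$ & $\delta^0_r=x_1,\quad \delta^1_r=x_2,\quad \delta^\nu_x=e_r$\\
\hline
\end{tabular}
\end{center}
No two steps leaving a cell have the same label, so $F$ is unambiguous. By Theorem~\ref{t:MN}, the language $\FF=\Lang(F)$ has the exchange property.

Every $R\in\FF$ has one $\ell$-event and one $r$-event, with $\ell<r$. We call its other events \emph{work events}. Two work events can be active together only in a square at $q_1$. This has the following consequence.
\begin{itemize}
\item[$(\ast)$] If two work events are concurrent, then one is labelled in $\Delta$ and the other in $\bar\Delta$. At least one of them follows $\ell$, and at least one of them precedes $r$.
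\end{itemize}

\begin{definition}
A set $Z$ of work events of $R\in\FF$ is
\begin{itemize}
\item \emph{$\ell$-held} if it is a chain spelling a word in $(H\#)^+$, and $\ell$ does not precede its last event;
\item \emph{$r$-held} if it is a chain spelling a word in $(I\#)^+$, and its first event does not precede $r$.
\end{itemize}
A \emph{selector} assigns to each $R\in\FF$ a set $Z(R)$ of work events, in such a way that every subsumption $R\to R'$ between elements of $\FF$ maps $Z(R)$ onto $Z(R')$.
\end{definition}

\begin{lemma}
\label{l:held}
The following statements hold, and so do their analogues for $r$.
\begin{enumerate}
\item Subsumptions between elements of $\FF$ map $\ell$-held sets to $\ell$-held sets.
\item For every selector $Z$, the set $\{R\in\FF\mid Z(R)\text{ is not $\ell$-held}\}$ is a language with the exchange property.
\end{enumerate}
\end{lemma}

\begin{proof}
The arguments for $\ell$ and $r$ are symmetric. Let $Z$ be $\ell$-held in $R$, and let $f\colon R\to R'$ be a subsumption. Then $\ell$ precedes no event of $Z$, hence no event of $f(Z)$. By $(\ast)$, $f(Z)$ is a chain. It is ordered like $Z$, because $f$ reflects precedence. This proves the first claim, which also shows that the set in the second claim is a language.

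Let $P\subsu P'$ and $Q\subsu Q'$, with $P'Q$ and $PQ'$ in that language. Then $P'Q'\in\FF$. Identify the events of these three ipomsets along the glued subsumptions. By~\eqref{e:glue}, $x<y$ holds in $P'Q'$ if and only if it holds in both $P'Q$ and $PQ'$.

Suppose that $Z(P'Q')$ is $\ell$-held, with last event $m$. Then $\ell\not<m$ in at least one of $P'Q$ and $PQ'$. In that ipomset the selector picks the same chain, which is therefore $\ell$-held. This is a contradiction.
\end{proof}

\subsection{The language $L_z$}

Call $R\in\FF$ \emph{tight} if its work events can be partitioned into an $\ell$-held set $Z$ and an $r$-held set $Z'$ such that all of $Z$ precedes all of $Z'$. Define
\[
L_z=\{R\in\FF\mid R\text{ is not tight}\}.
\]

If $R$ is tight and $R\subsu R'\in\FF$, then $R'$ is tight. Indeed, the images of $Z$ and $Z'$ are held by Lemma~\ref{l:held}. The last event of $Z$ is labelled $\#$, so by $(\ast)$ it still precedes all of $Z'$. Thus $L_z$ is a language.

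The condition that a chain spells a word of a given regular set is expressible in MSO. By Theorem~\ref{t:mso} we can therefore compute an HDA for $L_z$. Its cells of dimension above two may be discarded, since $L_z$ has width two.

Suppose now that $\TM$ rejects $z$, and let $\kappa$ be as in Lemma~\ref{l:encode}. By $(\ast)$, the $\#$-events of $R\in\FF$ divide its work events into consecutive \emph{segments}, each ending with a $\#$-event, and a remainder without $\#$. In a segment, the $\Delta$-events and the $\bar\Delta$-events form two chains, which spell words $u$ and $\bar v$. Call the segment \emph{balanced} if $\kappa(u)=\kappa(v)$. A segment spelling a word of $H\#$ is balanced, and one spelling a word of $I\#$ is not.

Let $Z_\ell(R)$ be the union of the longest initial sequence of balanced segments, and let $Z_r(R)$ be the set of the other work events. By $(\ast)$, subsumptions within $\FF$ preserve segments and their two words. So $Z_\ell$ and $Z_r$ are selectors. They are MSO-definable because $\kappa$ has finitely many fibres, all regular.

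\begin{proposition}
\label{p:rej1}
If $\TM$ rejects $z$, then $L_z$ is a union of two unambiguous regular languages.
\end{proposition}

\begin{proof}
If $Z$ and $Z'$ witness that $R$ is tight, then $Z$ is an initial sequence of balanced segments and the next segment is not balanced. So $Z=Z_\ell(R)$ and $Z'=Z_r(R)$. Conversely, all of $Z_\ell(R)$ always precedes all of $Z_r(R)$. Hence
\[
L_z=\{R\in\FF\mid Z_\ell(R)\text{ is not $\ell$-held}\}\ \cup\ \{R\in\FF\mid Z_r(R)\text{ is not $r$-held}\}.
\]
Both sets are languages with the exchange property by Lemma~\ref{l:held}. They are regular by Theorem~\ref{t:mso}, and hence unambiguous by Theorem~\ref{t:MN}.
\end{proof}

Suppose next that $\TM$ accepts $z$. Choose $h\in H$ and $i\in I$ with $\pi(h)=\pi(i)$. Then $h$ can be transformed into $i$ by swaps of adjacent letters $x\in\Delta$ and $y\in\bar\Delta$. The words before and after a swap both refine the ipomset which has $\sqr{x}{y}$ in that place. We obtain a sequence of ipomsets
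\begin{equation}
\label{e:chain}
h\#=B_0,\ B_1,\ \dots,\ B_m=i\#
\end{equation}
such that $q_1\go{B_k}q_1$ in $F$ for all $k$, and consecutive members are comparable under $\subsu$.

\begin{proposition}
\label{p:acc1}
If $\TM$ accepts $z$, then $\amb_X(n)=\Omega(n)$ for every finite HDA $X$ recognising $L_z$.
\end{proposition}

\begin{proof}
Choose $\omega\ge1$ such that the $\omega$-th power of every binary relation on $X$ is idempotent. By Lemma~\ref{l:count}, gluing of ipomsets corresponds to composition of the relations $\go{C}$. So if $x\go{C^\omega}x'$, then $x'$ is reached from $x$ by every positive power of $C^\omega$. The pigeonhole principle then gives a cell $y$ with
\[
x\go{C^\omega}y\go{C^\omega}y\go{C^\omega}x'.
\]

Put
\[
P=\ell\parallel B_0^\omega=\ell\bul*(\bul\ell\bul\parallel B_0)^\omega*\bul\ell,
\qquad
Q=r\parallel B_m^\omega=r\bul*(\bul r\bul\parallel B_m)^\omega*\bul r.
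\]
The ipomset $PQ$ is tight. The ipomset $PB_0^\omega B_1^\omega\dotsm B_m^\omega Q$ lies in $\FF$ and is not tight, because the events between $P$ and $Q$ belong to no held set. Take a run of $X$ on it, and apply the above observation to each of its $m+3$ powers. This yields an $\ell$-edge $e$, vertices $y_0,\dots,y_m$, and an $r$-edge $f$.

Set $y_{-1}=\delta^1_\ell(e)$ and $y_{m+1}=\delta^0_r(f)$, as well as $B_{-1}=B_0$ and $B_{m+1}=B_m$. Then $P$ labels a path from a start cell to $y_{-1}$, and $Q$ labels a path from $y_{m+1}$ to an accept cell. By the precubical identities, applying $\delta^1_\ell$ to all cells of a path labelled $\bul\ell\bul\parallel w$ gives a path labelled $w$. The same holds for $\delta^0_r$ and $\bul r\bul\parallel w$. Therefore
\[
y_k\go{B_k^\omega}y_k\quad(-1\le k\le m+1),
\qquad
y_k\go{B_k^\omega B_{k+1}^\omega}y_{k+1}\quad(-1\le k\le m).
\]

Since $PQ\notin L_z$, we have $y_{-1}\ne y_{m+1}$. So $y_k\ne y_{k+1}$ for some $k$. Let $C$ be the $\omega$-th power of the $\subsu$-smaller of $B_k$ and $B_{k+1}$. By Lemma~\ref{l:refine} and idempotency,
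\[
y_k\go{C}y_k\go{C}y_{k+1}\go{C}y_{k+1}.
\]
By Lemma~\ref{l:count}, $C^n$ labels at least $n$ sparse paths from $y_k$ to $y_{k+1}$. These extend to runs by a fixed prefix and a fixed suffix.
\end{proof}

\section{Polynomial ambiguity}
\label{se:poly}

A polynomially ambiguous HDA may contain the pattern used in Proposition~\ref{p:acc1}, so this level needs a second reduction. We keep the notation of Section~\ref{se:bounded}.

\begin{theorem}
\label{t:poly}
From an input $z$ of $\TM$ one can compute a finite two-dimensional HDA whose language $L'_z$ has the following properties.
\begin{enumerate}
\item If $\TM$ rejects $z$, then $\amb_X(n)=O(n)$ for some finite HDA $X$ recognising $L'_z$.
\item If $\TM$ accepts $z$, then $\amb_X(n)=2^{\Omega(n)}$ for every finite HDA $X$ recognising $L'_z$.
\end{enumerate}
\end{theorem}

By the choice of $\TM$, this has the following consequence.

\begin{corollary}
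\label{c:poly}
It is undecidable whether the language of a finite two-dimensional HDA is polynomially ambiguous. For any fixed $k\ge1$, it is also undecidable whether it is recognised by a finite HDA of ambiguity $O(n^k)$. \qed
\end{corollary}

The two parts of Theorem~\ref{t:poly} are Propositions~\ref{p:rej2} and~\ref{p:acc2}.

\subsection{The language $L'_z$}

Let $\FF_\ell$ be the set of $R\in\FF$ in which the set of all work events is $\ell$-held, and define $\FF_r$ likewise. By Lemma~\ref{l:held}, both sets are upward closed in $\FF$, and their complements in $\FF$ have the exchange property.

The sets $\FF_\ell$ and $\FF_r$ are disjoint. Indeed, a held set has at least two events, so its first event $x$ precedes its last event $y$. In an interval order, $\ell<r$ and $x<y$ imply $\ell<y$ or $x<r$.

Take a new letter $\sep$. For $R,R'\in\FF$, the \emph{pair} $\pair{R}{R'}$ is the ipomset $\sep R\,\sep R'$. It is
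\begin{itemize}
\item \emph{certified} if $R\in\FF_\ell$ or $R'\in\FF_r$;
\item \emph{bad} if $R\in\FF_r$ and $R'\in\FF_\ell$;
\item \emph{plain} otherwise.
\end{itemize}
These three cases are mutually exclusive.

Let $K$ be the set of all gluings of zero or more pairs. It is recognised by an HDA $G$ made of a start vertex $s$ and two copies $F$, $F'$ of $F$. There are $\sep$-edges from $s$ to $q_0$, from $q_2$ to $q_0'$, and from $q_2'$ to $q_0$, and the accept cells are $s$ and $q'_2$. Like $F$, this HDA is unambiguous. The $\sep$-events are comparable with all other events, so subsumptions between elements of $K$ act separately on each half of each pair. Define
\[
L'_z=\{W\in K\mid\text{all pairs of $W$ are certified, or some pair of $W$ is plain}\}.
\]

A refinement of a plain pair is plain, and a refinement of a certified pair is not bad. So $L'_z$ is a language. It has width two and is effectively MSO-definable, so Theorem~\ref{t:mso} provides a two-dimensional HDA for it.

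\subsection{Ambiguity of $L'_z$}

\begin{proposition}
\label{p:rej2}
If $\TM$ rejects $z$, then $L'_z$ is recognised by a finite HDA of ambiguity $O(n)$.
\end{proposition}

\begin{proof}
Call $\pair{R}{R'}$ \emph{critical} if $Z_\ell(R)=\emptyset$ and $Z_\ell(R')\ne\emptyset$. The set $Z_\ell(R)$ is non-empty for $R\in\FF_\ell$ and empty for $R\in\FF_r$. So bad pairs are critical, and certified pairs are not. Consequently $L'_z=K_1\cup K_2$, where $K_1$ consists of the elements of $K$ without a critical pair, and $K_2$ of those with a plain pair.

As $Z_\ell$ is a selector, two elements of $K$ related by a subsumption either both belong to $K_1$ or both do not. Hence $K_1$ is a language and inherits the exchange property from $K$. It is MSO-definable, and so it is unambiguous by Theorems~\ref{t:mso} and~\ref{t:MN}.

A pair $\pair{R}{R'}$ is plain if and only if $(R,R')$ lies in one of the products
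\[
(\FF-\FF_\ell-\FF_r)\times(\FF-\FF_r),
\qquad
(\FF-\FF_\ell)\times(\FF-\FF_\ell-\FF_r).
\]
All four factors are regular and have the exchange property. Fix one of the products, and let $Y$ and $Y'$ be finite unambiguous HDAs for its factors. We may assume that their start and accept cells are vertices, since all interfaces are empty.

Take the disjoint union of $G$, $Y$, $Y'$ and a second copy of $G$. Add $\sep$-edges
\begin{itemize}
\item from the accept cells of the first $G$ to the start cells of $Y$,
\item from the accept cells of $Y$ to the start cells of $Y'$, and
\item from the accept cells of $Y'$ to the vertex $q_0$ of the second $G$.
\end{itemize}
Keep only the start cell of the first $G$, and only the accept cells of $Y'$ and of the second $G$. This HDA accepts only elements of $K$, and it has exactly one run on $W\in K$ for each occurrence in $W$ of a pair from the chosen product.

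The two HDAs so obtained recognise $K_2$ together. Their disjoint union with an unambiguous HDA for $K_1$ recognises $L'_z$ with ambiguity $O(n)$.
\end{proof}

\begin{proposition}
\label{p:acc2}
If $\TM$ accepts $z$, then $\amb_X(n)=2^{\Omega(n)}$ for every finite HDA $X$ recognising $L'_z$.
\end{proposition}

\begin{proof}
Take the sequence~\eqref{e:chain}, and put $A_\ell=(\ell\parallel B_0)*r\in\FF_\ell$ and $A_r=\ell*(r\parallel B_m)\in\FF_r$. In the sequence
\[
A_r,\quad \ell B_m r,\quad\dots,\quad \ell B_0r,\quad A_\ell
\]
of elements of $\FF$, consecutive members are comparable. Run through it first in the left half of a pair and then in the right half. This gives a list of certified pairs
\[
D_1=\pair{A_r}{A_r},\quad\dots,\quad\pair{A_\ell}{A_r},\quad\dots,\quad D_t=\pair{A_\ell}{A_\ell},
\]
in which consecutive pairs agree in one half and are comparable in the other. Every gluing of pairs from this list belongs to $L'_z$.

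Consider the finite automaton over the alphabet $\{1,\dots,t\}$ whose states are the vertices of $X$, with a $k$-transition from $y$ to $y'$ whenever $y\go{D_k}y'$. It accepts all words. Remove the states which lie on no accepting path.

Some strongly connected component $C$ contains a path for every word. Otherwise, choose for each component a word which cannot be read inside it, and let $w$ be the concatenation of these words. A path reading $w^N$ changes component at least $N$ times, which is impossible for large $N$.

Let $M_k$ be the $0$-$1$ matrix of the $k$-transitions inside $C$, and let $M=M_1+\dots+M_t$. The matrix $M$ is irreducible. The entries of $M^n$ sum to at least $t^n$, so its spectral radius satisfies $\rho(M)\ge t$. We distinguish two cases.

\medskip
\emph{The matrices $M_k$ are not all equal.} Then there are neighbours $D_j\subsu D_k$ in the list with $M_j\ne M_k$. By Lemma~\ref{l:refine}, $M_j\ge M_k$ entrywise. The matrix $M'=M-M_k+M_j$ is therefore irreducible, with $M'\ge M$ and $M'\ne M$. The Perron-Frobenius theorem \cite{Seneta} gives $\rho(M')>\rho(M)\ge t$.

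The entries of $(M')^n$ sum to at least $\rho(M')^n$, and $(M')^n$ is a sum of $t^n$ products of $n$ of the matrices $M_1,\dots,M_t$. So one of these products has an entry of size at least $(\rho(M')/t)^n/|C|^2$. By Lemma~\ref{l:count}, the corresponding gluing of $n$ pairs labels that many sparse paths between two vertices of $C$. These extend to runs by a prefix and a suffix of bounded size, so $\amb_X(n)=2^{\Omega(n)}$.

\medskip
\emph{The matrices $M_k$ are all equal.} Then there are $y,y'\in C$ with $y\go{D_k}y'$ for all $k$. For $D_k=\pair{R}{R'}$, let $V_k$ be the non-empty set of vertices $v$ such that
\[
y\go{\sep R}v\go{\sep R'}y'.
\]
By Lemma~\ref{l:refine}, of any two consecutive sets $V_k$, one contains the other.

If all $V_k$ were singletons, they would equal a single set $\{v\}$. From $D_1$ and $D_t$ we would get $y\go{\sep A_r}v\go{\sep A_\ell}y'$. Then $X$ would accept a gluing of the bad pair $\pair{A_r}{A_\ell}$ with certified pairs, which is not in $L'_z$.

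So some $V_k$ has at least two elements. Choose a gluing $E$ of pairs with $y'\go{E}y$. By Lemma~\ref{l:count}, $(D_kE)^n$ labels at least $2^n$ sparse paths from $y$ to $y$, and again $\amb_X(n)=2^{\Omega(n)}$.
\end{proof}

\section{Conclusion and further work}

We have characterised the unambiguous regular languages of HDAs by an exchange property, constructed a canonical unambiguous HDA for each of them, and shown that recognising them is PSPACE-complete. We have also shown that $k$-ambiguity for $k\ge2$, bounded ambiguity and polynomial ambiguity are undecidable. Hence none of these classes admits an effective internal criterion like swap-invariance or exchange. The difference is also visible in the size of automata: in fixed dimension, passing to an unambiguous HDA costs at most an exponential, whereas passing to a $2$-ambiguous one has no computable cost bound.

Our reduction for bounded ambiguity relies on events which overlap arbitrarily many others. We do not know whether the problem becomes decidable when each event is concurrent with only boundedly many events. The case of a one-letter alphabet also remains to be treated. Finally, the cells of $\UMN(L)$ are computed from prefix and suffix quotients, which suggests using it as a target for automata learning.

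\end{document}
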